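\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Open Problem}

\newcommand{\Repair}{\textsc{Repair}}

\title{Fully-Dynamic Edge Orientation by Flipping and Freezing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the fully-dynamic carpooling problem, an $n$-vertex graph undergoes edge
insertions and deletions, and its edges must be kept oriented so that every
in-degree is close to the corresponding out-degree. Gupta, Gurunathan,
Krishnaswamy, Kumar and Singla used dynamic expander decompositions to obtain
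discrepancy $O(\log^7 n)$ with $O(\log^5 n)$ amortized recourse. Efron, Patel
and Stein later gave a simpler algorithm with discrepancy $3$ and
$O(\log^2 n)$ worst-case recourse.

We give a still simpler proof of the theorem of Gupta et al. The algorithm
repeats one step: run a breadth-first search from an unbalanced vertex, flip
the path it finds, and set aside a cycle if one is closed. A short count shows
that this gives discrepancy $2$ with $O(\log n)$ amortized recourse. No
algorithm with sublinear recourse has smaller discrepancy.
\end{abstract}

\section{Introduction}

The \emph{carpooling problem}~\cite{FW83,AAN98} asks for an orientation of a
graph in which each vertex has about as many incoming as outgoing edges. The
\emph{discrepancy} of an orientation is the largest absolute difference between
these two numbers at any vertex. Offline, Euler tours give discrepancy at
most~$1$. If edges arrive online and their directions are final, an adaptive
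adversary can force discrepancy $\Omega(n)$~\cite{AAN98}. Gupta, Gurunathan,
Krishnaswamy, Kumar and Singla~\cite{GGKKS22} introduced the following version,
in which edges may also leave and directions may be revised.

\medskip\noindent
\textbf{Problem} (\textsc{Fully-Dynamic Edge Orientation}).
\textit{A multigraph on $n$ vertices initially has no edges. In each update, an
adaptive adversary inserts or deletes one edge. The algorithm chooses a
direction for an inserted edge, and may then \emph{flip} (reverse) any edges.
The discrepancy should be small once each update has been processed. The
\emph{amortized recourse} is the number of flips divided by the number of
updates.}
\medskip

The main theorem of~\cite{GGKKS22} on graphs (Theorem~1.2 there, made
quantitative in its \S3.5) gives a deterministic algorithm with discrepancy
$O(\log^7 n)$ and amortized recourse $O(\log^5 n)$. Its proof combines a
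hierarchy of expander decompositions, expander pruning, and an analysis of local
search on expanders. \emph{How little structure does an algorithm need to
maintain to get such a guarantee?}

\subsection{Our Results and Techniques}

It is enough to remember some edge-disjoint directed cycles. The family need
not be maximal, and the other edges may form any graph.

\begin{theorem}[Fully-Dynamic Edge Orientation]\label{thm:main}
There is a deterministic algorithm that maintains an orientation of discrepancy
at most $2$, and makes at most $4T(1+\log_2 n)$ flips during any sequence of $T$
insertions and deletions starting from the empty graph. Its amortized running
time is $O(n)$ per update.
\end{theorem}

The bounds hold for every update sequence, and hence against adaptive
adversaries. So Theorem~\ref{thm:main} contains the theorem of~\cite{GGKKS22}
and improves both of its bounds. The proof uses no outside results.

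\paragraph{Comparison with the Closest Work.}
The simplest earlier proof we know is due to Efron, Patel and
Stein~\cite{EPS25}, who obtain discrepancy $3$ and recourse $O(\log^2 n)$. Their
algorithm has three layers. The first sets aside short directed cycles so that
the remaining graph always has high girth; when a cycle loses an edge, its other
edges are re-inserted one by one. The second maintains an auxiliary orientation
of the high-girth graph with out-degrees at most $2$, by flipping short paths.
The third uses this auxiliary orientation to assign each edge to an endpoint,
and obtains the actual orientation by having each vertex balance the edges
assigned to it.

We take from~\cite{EPS25} the idea of setting aside directed cycles and flipping
short paths among the other edges. What is new here is that cycles are collected
only when they obstruct the search for a path, and the flip that the search
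makes is what turns them into directed cycles. The search runs on the actual
orientation. This removes the girth invariant, the re-insertions, the auxiliary
orientation and the per-vertex balancing. In their place we count how often the
search is obstructed. Our recourse bound is amortized, as in~\cite{GGKKS22},
whereas that of~\cite{EPS25} holds for each update; see
Remark~\ref{rem:worst}.

\subsection{Further Related Work}

The individual tools below are familiar. Flipping a short directed path is a
standard way to keep \emph{out-degrees} small~\cite{BF99,GKS14}, and total
excess is used as a measure of progress in that setting (see,
e.g.,~\cite{HW26}). Gupta et al.~\cite[\S5.4]{GGKKS22} already use path flips
and a doubling argument to get constant discrepancy with $O(\log n)$ amortized
recourse on forests. The fact that a branching breadth-first search soon closes
a cycle underlies short cycle decompositions~\cite{CGPSSW18}. Bounding recourse
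by keeping each object until the adversary destroys it is also the approach of
the dynamic greedy spanner~\cite{BSS22}.

For recent work on carpooling without recourse, see~\cite{BPSS26,Lei26}. The
paper~\cite{GGKKS22} also treats general vectors, with recourse $O(n\log T)$, by
a short and separate linear-algebraic argument that we do not revisit.

\paragraph{Paper Outline.}
The whole proof of Theorem~\ref{thm:main} is in \S\ref{sec:proof}. In
\S\ref{sec:conclusion} we note that discrepancy $2$ is optimal and record two
variants.

\section{Fully-Dynamic Edge Orientation}\label{sec:proof}

\paragraph{Notation.}
Let $d(x)$ be the out-degree of $x$ minus its in-degree. Loops do not affect
$d$, so we ignore them. Two parallel edges count as a cycle. Flipping a directed
trail from $v$ to $w$ subtracts $2$ from $d(v)$, adds $2$ to $d(w)$, and changes
no other value; if $v=w$, the two changes cancel.

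We store a family of edge-disjoint directed cycles, initially empty, and call
them \emph{frozen}. An edge on no frozen cycle is \emph{free}. A directed cycle
enters and leaves each vertex equally often, so
\begin{equation}\label{eq:free}
d(x)=\#\{\text{free edges leaving }x\}-\#\{\text{free edges entering }x\}.
\end{equation}

\subsection{The Algorithm}

An inserted edge gets an arbitrary direction and is free. If a deleted edge was
on a frozen cycle, that cycle leaves the family; its other edges become free and
keep their directions. After either kind of update,
\begin{center}
\emph{while some vertex $v$ has $|d(v)|>2$, call $\Repair(v)$.}
\end{center}
We describe and analyze \Repair{} for $d(v)>2$. The case $d(v)<-2$ is the same
with all directions read backwards, which replaces $d$ by $-d$.

\begin{algorithm}[H]
\caption{$\Repair(v)$, where $d(v)>2$}
\begin{algorithmic}[1]
\State Grow a breadth-first search tree $B$ from $v$ along free outgoing edges,
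examining one edge at a time. Stop at the first edge $e=(u\to w)$ such that
$d(w)\le 0$ or $w$ is already in $B$. (The edge $e$ is not added to $B$.)
\State Flip the tree path from $v$ to $u$, and flip $e$.
\State If $w$ is in $B$, freeze the unique cycle of the underlying graph of
$B+e$.
\end{algorithmic}
\end{algorithm}

A call is a \emph{cycle repair} if $w$ is in $B$, and a \emph{path repair}
otherwise.

\subsection{Analyzing a Single Repair}

\begin{lemma}[Repair Lemma]\label{lem:repair}
The search finds an edge $e$, and at most $1+\log_2 n$ edges are flipped.
Afterwards, the frozen cycles are still directed and edge-disjoint.
\end{lemma}

\begin{proof}
By~\eqref{eq:free}, every vertex $x$ of $B$ has at least two free outgoing
edges: either $x=v$ and $d(x)\ge3$, or $d(x)\ge1$ and a free edge enters $x$
from its parent. Hence a vertex has at least two children once all of its free
outgoing edges have been examined without stopping. In a finite tree this cannot
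hold for every vertex, so the search stops at some edge $e=(u\to w)$. If $u$ has
depth $k$, then all vertices of smaller depth have been fully examined, so
$2^k\le n$. We flip $k+1$ edges.

Only free edges are flipped or newly frozen, so it remains to check that a new
cycle is directed. Let $z$ be the lowest common ancestor of $u$ and $w$ in $B$.
Before the flips, the cycle consists of two edge-disjoint directed trails from
$z$ to $w$: the tree path to $w$ (empty if $z=w$), and the tree path to $u$
followed by $e$. We flip all of the second trail and none of the first, which
gives a directed cycle.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider any point between calls to \Repair{} at which $T$ updates have arrived,
and let $c$ and $p$ be the numbers of cycle repairs and path repairs so far.

Each cycle repair adds one cycle to the family, and each deletion removes at
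most one. The cycles that remain are edge-disjoint, so there are no more of them
than insertions. Therefore
\[
c~\le~\#\text{deletions}+\#\text{insertions}~=~T.
\]

To bound $p$, consider the total excess
\[
\Phi:=\sum_x \max\{|d(x)|-2,\;0\},
\]
which starts at $0$. An insertion or deletion raises $\Phi$ by at most $2$. A
repair with $w=v$ is a cycle repair and leaves $\Phi$ unchanged. Any other
repair lowers the term of $v$ by at least $1$, raises the term of $w$ by at most
$2$, and changes no other term. In a path repair the term of $w$ does not rise
at all, because $2$ is added to a value $d(w)\le0$. So a cycle repair raises
$\Phi$ by at most $1$, and a path repair lowers it by at least $1$. This gives
\[
0~\le~\Phi~\le~2T+c-p,
\qquad\text{and hence}\qquad
p+c~\le~2T+2c~\le~4T.
\]
In particular, the while loop ends after every update, and then the discrepancy
is at most $2$. By Lemma~\ref{lem:repair}, there are at most $4T(1+\log_2 n)$
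flips.

For the running time, store the values $d(x)$ and adjacency lists of the free
edges. A search examines at most $n$ edges, since each one but the last adds a
vertex to $B$. Finding $v$, and freezing or releasing a cycle, also take $O(n)$
time.
\end{proof}

\section{Conclusions and Variants}\label{sec:conclusion}

We have shown that one repair rule maintains discrepancy $2$ with logarithmic
amortized recourse. The following remarks are not needed for that proof.

\begin{remark}[Discrepancy $2$ is Optimal]
A standard example shows that discrepancy $1$ requires $\Omega(n)$ amortized
recourse. Build two disjoint paths with $\lfloor n/2\rfloor-1$ edges each. Let
$a$ be an end of the first, and let $b,b'$ be the ends of the second. Repeatedly
insert $ab$, delete it, insert $ab'$, and delete it. With discrepancy at most
$1$, every vertex of degree two has $d=0$, so after each insertion the edges
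must form one directed path. The edges $ab$ and $ab'$ force opposite relative
directions on the two original paths. Thus one of these paths is entirely
flipped from each insertion to the next.
\end{remark}

\begin{remark}[A Trade-off]
For any integer $\Delta\ge2$, repair only when $|d(v)|>\Delta$, and replace the
test $d(w)\le0$ by $d(w)\le\Delta-2$. Every vertex of $B$ then has at least
$\Delta$ free outgoing edges. With $\Phi=\sum_x\max\{|d(x)|-\Delta,0\}$, the
same proof gives discrepancy $\Delta$ and amortized recourse at most
$4(1+\log_\Delta n)$.
\end{remark}

\begin{remark}[Worst-Case Recourse]\label{rem:worst}
Restoring the girth invariant of~\cite{EPS25} gives discrepancy $2$ with
$O(\log^3 n)$ flips in every update. Let $L=2+2\log_2 n$. Before the while loop,
repeatedly take a cycle of at most $L$ free edges (ignoring directions), orient
it cyclically and freeze it, until there is none. A cycle repair would find such
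a cycle, so only path repairs occur. An update now creates at most $L$ free
edges, and each newly frozen cycle uses one of them. The added step therefore
makes at most $L^2$ flips and leaves $\Phi\le 2+4L^2$. So $O(L^2)$ repairs
follow, each with at most $L$ flips.
\end{remark}

For the out-degree problem on graphs of constant arboricity, Hiken and
Wein~\cite{HW26} recently achieved sublogarithmic amortized recourse. We do not
know whether this is possible here.

\begin{open}
Can constant discrepancy be maintained in general graphs with $o(\log n)$
amortized recourse?
\end{open}

\end{document}
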